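\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{R}}
\def\tr{\operatorname{tr}}
\def\II{\mathrm{II}}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\C{\mathcal{C}}
\def\Lv{\mathcal{L}}
\def\PP{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}
\title[Mixed curvature and projectivity]{Holonomy, mixed curvature and the projectivity of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed curvature $\C_{\alpha,\beta}=\alpha\Ric+\beta H$ of a compact K\"ahler manifold for arbitrary parameters. First, $\C_{\alpha,\beta}>0$ implies projectivity for every $\alpha\ge0$ and every $\beta$. This removes the restriction $3\alpha+2\beta\ge0$ from earlier results. We give non-projective examples with $\alpha<0$. Second, in each dimension $m$ we determine all $(\alpha,\beta)$ for which $\C_{\alpha,\beta}\ge0$ and restricted holonomy $\mathsf{U}(m)$ force the manifold to be projective and rationally connected.
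\end{abstract}

\maketitle

\section{Introduction}

The holonomy group and the sign of the curvature both restrict the complex structure of a Hermitian manifold. Two theorems of this kind were proved by Ni in \cite{Ni}. The first, on connections with parallel torsion, has since been developed into a classification \cite{Ni2}. This paper is about the second, which gives conditions for a compact K\"ahler manifold $(M^m,g)$ to be projective.

Write $H(X)=\Rm(X,\overline X,X,\overline X)$ for $X\in T^{1,0}M$. The mixed curvature of Chu, Lee and Tam \cite{CLT} is
$$
\C_{\alpha,\beta}(X)=\alpha|X|^2\Ric(X,\overline X)+\beta H(X).
$$
The condition $\C_{\alpha,\beta}>0$ implies projectivity on the four coordinate rays, by Kodaira's embedding theorem and the theorems of Yang \cite{Yang}, Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY}. The same holds when $\alpha\beta>0$ by \cite{CLT}. Tang \cite{Tang} showed that {\it quasi-positivity of $\C_{\alpha,\beta}$ implies projectivity if $\alpha\ge0$ and $3\alpha+2\beta\ge0$}. In the nonnegative case, part (ii) of Theorem 1.3 of \cite{Ni} contains the following.

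\begin{theorem}[Ni]\label{thm:Ni}
A compact K\"ahler manifold with restricted holonomy $\mathsf{U}(m)$ and $\C_{\alpha,\beta}\ge0$ is projective if $\alpha>0$ and $3\alpha+2\beta>0$.
\end{theorem}

The inequality on $3\alpha+2\beta$ is what the Bochner method needs in order to give $h^{2,0}=0$. Our first result shows that, for positive curvature, it can be dropped.

\begin{theorem}\label{thm:proj}
Let $(M^m,g)$ be a compact K\"ahler manifold with $\C_{\alpha,\beta}>0$, where $\alpha\ge0$ and $\beta\in\mathbb{R}$ is arbitrary. Then $M$ is projective. If $\beta<0$, the base of its maximal rationally connected (MRC) fibration is a point or is of general type.
\end{theorem}

The new range cannot be reached through the vanishing of $h^{2,0}$ or through a sign of $K_M$. For example, let $N$ be a compact ball quotient of dimension two with $h^{2,0}(N)>0$, and let $\lambda>\frac32$. Then $N\times\PP^k$ has $\C_{1,-\lambda}>0$ for large $k$.

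Together with the results recalled above, Theorem \ref{thm:proj} shows that $\C_{\alpha,\beta}>0$ implies projectivity for all $(\alpha,\beta)$ outside the quadrant $\alpha<0<\beta$. As a statement valid in all dimensions, this cannot be extended across either edge of that quadrant.

\begin{theorem}\label{thm:ex}
There is a non-projective compact K\"ahler manifold $(M^m,g)$ with $\C_{-1,\lambda}>0$ in each of the following cases:

(i) $m\ge3$ and $1<\lambda<\frac m2$;

(ii) $m=2$ and $\lambda>0$ is sufficiently small.
\end{theorem}

The proof of Theorem \ref{thm:proj} uses extremal holomorphic discs. The idea of testing the second variation of such a disc against a holomorphic frame that is unitary on the boundary is due to OpenAI \cite{OAI} (see also \cite{Iwai, LSWZ}), who proved that {\it a compact hyperbolic K\"ahler manifold has ample canonical bundle}. S.~Zhang \cite{Zhang} showed that hyperbolicity at one point implies general type when the canonical bundle is nef. Our manifolds are typically covered by rational curves, so these results do not apply to them. The main new step is a Schwarz lemma transverse to the MRC fibration (Proposition \ref{prop:schwarz}). It rests on a uniform upper bound for the weighted integral of the Ricci curvature over suitable minimizing discs.

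We now return to the nonnegative case. Theorem 1.3 of \cite{Ni} also asserts that $M$ is rationally connected under the assumptions of Theorem \ref{thm:Ni}. Our last result gives the exact range of parameters for this stronger conclusion.

\begin{theorem}\label{thm:hol}
Let $m\ge2$ and $\alpha,\beta\in\mathbb{R}$. The following are equivalent.

(a) Every compact K\"ahler manifold $(M^m,g)$ with restricted holonomy $\mathsf{U}(m)$ and $\C_{\alpha,\beta}\ge0$ is projective and rationally connected.

(b) $(m+1)\alpha+2\beta>0$, and either $\alpha+\beta\ge0$ or $m\alpha+2\beta\le0$.

\noindent Under (b) it suffices that the restricted holonomy be irreducible and $\Ric\not\equiv0$.
\end{theorem}

In particular, the assertion of rational connectedness in \cite{Ni} fails when $m\ge3$ and $1<-\beta/\alpha<\frac32$. This does not affect Theorem \ref{thm:Ni}. The part $\alpha\ge0$, $\alpha+\beta\ge0$ of (b) belongs to the structure theory of \cite{CDP, CLZ, Mat, ZZ}. What is new in Theorem \ref{thm:hol} is the rest of the range and its sharpness.

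Theorem \ref{thm:proj} uses strict positivity. We do not know whether the inequality on $3\alpha+2\beta$ can be removed altogether from Theorem \ref{thm:Ni} as well. Nor do we know whether examples as in Theorem \ref{thm:ex} exist for every $0<\lambda\le1$.

\section{Preliminaries}

Let $(M^m,\omega)$ be a connected compact K\"ahler manifold, and write $TM$ for $T^{1,0}M$. We identify a real $(1,1)$-form $\Theta$ with the Hermitian form $\Theta(X)=\Theta_{i\bar j}X^i\overline{X^j}$.

The MRC fibration is a dominant meromorphic map $\pi:M\dashrightarrow Y$ to a compact K\"ahler manifold. It restricts to a proper submersion $M^\circ\to Y^\circ$ of Zariski open sets, with rationally connected fibres. By \cite{GHS} and Ou's theorem \cite{Ou}, $K_Y$ is pseudoeffective (cf.\ Section 2 of \cite{ZZ}). Put $n=\dim Y$ and $q=m-n$. If $n=0$, then $M$ is rationally connected, so $h^{2,0}=0$ and $M$ is projective.

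Suppose $n\ge1$. Fix a K\"ahler form $\omega_Y$ and a quasi-plurisubharmonic function $\psi\le0$ with $-\Ric(\omega_Y)+\ddb\psi\ge0$. The map $\pi$ is holomorphic outside a set of codimension two. Hence $\pi^*K_Y$ extends to a line bundle $L$ on $M$, and pull-back of forms extends to a morphism
$$
s:L\to\Omega^n_M
$$
which has decomposable values and no zeros on $M^\circ$. The singular metric defined by $\psi$ extends to a semipositively curved metric $|\cdot|^2e^{-\chi}$ on $L$, where $|\cdot|$ is smooth and $\chi\le0$. If $y\in Y^\circ$ and $\psi(y)>-\infty$, then $\chi$ is bounded on the fibre over $y$.

A {\it disc} is a holomorphic map $f$ from the unit disc $\Delta$. Let $d\sigma$ be Lebesgue measure on $\Delta$, normalized to have mass one, and let $\oint$ denote the mean over $\partial\Delta$. Let $G$ be the Green operator, with kernel $\log|(1-\bar wz)/(z-w)|^2$, so that $(Gu)_{z\bar z}=-u$. Set
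\begin{gather*}
T_\Theta(f)=\int\log|z|^{-2}\,\Theta(f')\,d\sigma,\qquad A(f)=\int|f'|^2d\sigma,\qquad B(f)=\oint|f'|^2,\\
p=G(|f'|^2),\qquad E(f)=\int p\,|f'|^2d\sigma .
\end{gather*}
We shall use the identities
\begin{equation}\label{eq:jensen}
\int\log|z|^{-2}u_{z\bar z}\,d\sigma=\oint u-u(0),\qquad \int u_{z\bar z}\,d\sigma=\frac12\oint\partial_ru .
\end{equation}
For $\tau\le0$ put $f_\tau(z)=f(e^{\tau/2}z)$. Then $E(f_\tau)$ is nondecreasing in $\tau$, and
$$
\frac{d}{d\tau}T_\Theta(f_\tau)=\int\Theta(f_\tau')\,d\sigma,\qquad \frac{d}{d\tau}A(f_\tau)=B(f_\tau).
$$
For a disc of finite area define $b(f)=\limsup_{\tau\to0^-}(A(f)-A(f_\tau))/|\tau|$.

By Gromov compactness (\cite{MS}, Theorem 4.6.1), discs of bounded area subconverge to a disc, smoothly on compact sets away from finitely many points. A positive amount of area concentrates at each of these points.

The discs of Sobolev class $W^{1,3}$ form a complex Banach manifold $\mathcal M$. Its tangent space at $f$ consists of the holomorphic $W^{1,3}$ sections of $f^*TM$ \cite{For}, and taking a jet at $0$ is a submersion. Since $f\mapsto\Theta(f')$ is a smooth map $\mathcal M\to L^{3/2}$, the functions $T_\Theta$, $A$, $E$ are smooth on $\mathcal M$. We write $\Lv$ for the Levi form.

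\begin{lemma}\label{lem:levi}
Let $\Theta$ be closed, and let $f\in\mathcal M$ and $V\in T_f\mathcal M$ be smooth up to the boundary. Then
\begin{gather*}
\Lv T_\Theta(V)=\oint\Theta(V)-\Theta(V(0)),\qquad \Lv A(V)=\frac12\oint\partial_r|V|^2,\\
\Lv E(V)\le2A(f)\sup_{\partial\Delta}|V|^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $F(z,t)$ be a holomorphic curve in $\mathcal M$ through $f$ with velocity $V$. Since $F^*\Theta$ is closed, $\partial_t\partial_{\bar t}\Theta(F_z)=\partial_z\partial_{\bar z}\Theta(F_t)$. The first two formulae follow from (\ref{eq:jensen}).

Put $u=|V|^2$ and $k=\langle V,\overline{f'}\rangle$. At $t=0$ we have $\partial_t|F_z|^2=k_z$. With $w=G(k_z)$ this gives
$$
\tfrac12\Lv E(V)=\int|f'|^2G(u_{z\bar z})\,d\sigma+\int\overline{k_z}\,w\,d\sigma .
$$
The last integral equals both $\int|w_{\bar z}|^2d\sigma$ and $-\int\bar kw_{\bar z}\,d\sigma$. Hence it is at most $\int|k|^2d\sigma\le\int u|f'|^2d\sigma$. Finally, $G(u_{z\bar z})+u$ is the harmonic extension of $u|_{\partial\Delta}$.
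\end{proof}

Every Hermitian holomorphic bundle on a neighborhood of $\overline\Delta$ has a frame which is smooth on $\overline\Delta$, holomorphic on $\Delta$ and unitary on $\partial\Delta$ (\cite{PS}, Theorem 8.1.1). We call such a frame {\it boundary-unitary}.

\begin{lemma}\label{lem:frame}
Let $h$ be a Hermitian metric on $M$, let $f$ be holomorphic near $\overline\Delta$, and let $\{W_j\}$ be a boundary-unitary frame of $(f^*TM,h)$. Then
$$
\oint|\nabla W_j|\le C\big(A(f)+B(f)^{1/2}\big),\qquad C=C(\omega,h),
$$
and the term $B(f)^{1/2}$ can be omitted if $h=\omega$. Moreover $\|W_j\|_{L^\infty}+\|\nabla W_j\|_{L^3}$ is bounded in terms of $\omega$, $h$ and $\|f'\|_{L^3}$.
\end{lemma}
\begin{proof}
Let $V=\sum c_jW_j$ with $c$ a constant unit vector. Then $\log|V|_h^2$ vanishes on $\partial\Delta$ and $(\log|V|^2_h)_{z\bar z}\ge-C|f'|^2$. So $\log|V|^2_h\le Cp$. The same applies to the dual frame. Hence the Gram matrix $\mathsf H$ of the frame satisfies $e^{-Cp}\le\mathsf H\le e^{Cp}$.

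On $\partial\Delta$ we have $p=0$ and $\mathsf H=\operatorname{id}$. Therefore the Chern connection matrix $\Gamma=\mathsf H_z\mathsf H^{-1}$ satisfies $|\Gamma|\le C|\partial_rp|$ there, and $\oint|\partial_rp|=2A(f)$. Along $f$, the Chern connection of $h$ differs from $\nabla$ by $O(|f'|)$. This proves the first assertion.

A bound on $\|f'\|_{L^3}$ bounds $p$ in $W^{2,3/2}$. It therefore bounds $p$ in $L^\infty$ and $\partial_rp$ in $L^3(\partial\Delta)$. Then $\mathsf H^{\pm1}$ is bounded, and the curvature matrix $\Gamma_{\bar z}$ is $O(|f'|^2)$. The Cauchy--Pompeiu formula now bounds $\Gamma$ in $L^3(\Delta)$.
\end{proof}

\begin{lemma}\label{lem:min}
Let $f$ be a disc of finite area with $b(f)<\infty$. Then $f\in\mathcal M$, and there are $\tau_k\uparrow0$ such that the discs $f_k=f_{\tau_k}$ satisfy $\limsup B(f_k)\le b(f)$.

Suppose that $f$ minimizes a smooth function $I$ on a fibre of a holomorphic submersion $\Phi$ from a neighborhood of $f$ in $\mathcal M$ to a finite dimensional manifold. Fix $h$, and let $\{W_j\}$ be a boundary-unitary frame of $(f_k^*TM,h)$. Then $\Lv I(V)\ge-o(1)$ as $k\to\infty$, uniformly for
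\begin{equation}\label{eq:test}
V=\sum(c_j+d_jz)W_j\in\ker d\Phi,\qquad \sum(|c_j|^2+|d_j|^2)=1 .
\end{equation}
\end{lemma}
\begin{proof}
The area of $f$ on $\{|z|>r\}$ is $O(1-r)$. The mean value inequality (\cite{MS}, Lemma 4.3.1) gives $|f'(z)|^2\le C(1-|z|)^{-1}$. Summing over dyadic annuli, we get $f'\in L^3$. So $f\in\mathcal M$ and $f_\tau\to f$ in $\mathcal M$. The $\tau_k$ exist by the mean value theorem. The Levi form of $I$ is continuous, and at $f$ it is nonnegative on $\ker d\Phi$. The vectors (\ref{eq:test}) are bounded by Lemma \ref{lem:frame}. The last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:proj}}

The case $\beta\ge0$ is covered by \cite{Tang}. So let $\beta<0$. By compactness there are $a\ge0$ and $c>0$ with
\begin{equation}\label{eq:hyp}
H(X)\le a|X|^2\Ric(X)-c|X|^4 .
\end{equation}
We may assume that $n\ge1$. We first bound the derivative of a disc in the directions transverse to the fibres of $\pi$.

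\begin{proposition}\label{prop:schwarz}
Assume (\ref{eq:hyp}). Let $y\in Y^\circ$ with $\psi(y)>-\infty$, and let $F\subset M^\circ$ be the fibre over $y$. Then $|d\pi(f'(0))|$ is bounded on the set of all discs $f$ in $M$ with $f(0)\in F$.
\end{proposition}
\begin{proof}
Take such a disc and let $v\ne0$ be the image under $d\pi$ of its derivative at $0$. After a slight dilation we may assume that it has finite area. The constants $C$ below do not depend on this disc, or on $\tau$ and $k$.

{\it Step 1.} For $-1\le\tau\le0$ let $\mu(\tau)$ be the infimum of
$$
J=T_\omega+\log(1+A)
$$
over the discs with $f(0)\in F$ and $d\pi(f'(0))=e^{\tau/2}v$. By dilation, $\mu$ is finite and nondecreasing. It is also nonnegative. A minimizing sequence has bounded area, and area cannot concentrate at $0$ because $T_\omega$ is bounded. So the constraint passes to the limit, and the infimum is attained by Fatou's lemma.

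Let $\tau$ be a point where $\mu$ is differentiable, and let $f$ be a minimizer. For small $t<0$ we have $J(f)-J(f_t)\le\mu(\tau)-\mu(\tau+t)$. Hence $A(f)+b(f)/(1+A(f))\le\mu'(\tau)$, and so
\begin{equation}\label{eq:Ab}
A(f)\le\mu'(\tau),\qquad b(f)\le(1+\mu'(\tau))^2 .
\end{equation}
Thus Lemma \ref{lem:min} applies with $I=J$, $h=\omega$ and $\Phi(f)=d\pi(f'(0))\in TY$. Let $f_k$ and $W_j$ be as in that lemma.

{\it Step 2.} We claim that for large $k$,
\begin{equation}\label{eq:ric}
T_{\Ric}(f_k)\le C .
\end{equation}
A section $V$ lies in $\ker d\Phi$ exactly when $d\pi(V)=O(z^2)$. Let $V$ be as in (\ref{eq:test}). Lemmas \ref{lem:levi}--\ref{lem:min} and the concavity of the logarithm give
$$
-1\le\Lv J(V)\le1-|V(0)|^2+\frac{\Lv A(V)}{1+A(f_k)}\le C-|V(0)|^2 .
$$
Now let $V\in\ker d\Phi$ be any section smooth up to the boundary. Truncate the Taylor series of its coefficients in the frame $\{W_j\}$ after the linear term. This preserves the $1$-jet at $0$ and does not increase $\oint|V|^2$. Therefore
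\begin{equation}\label{eq:eval}
|V(0)|^2\le C\oint|V|^2 .
\end{equation}

Let $e$ be a boundary-unitary frame of $(f_k^*L,|\cdot|)$. The function $\chi\circ f_k-\log|e|^2$ is subharmonic and is nonpositive on $\partial\Delta$. Hence $|e(0)|\ge C^{-1}$. So the decomposable $n$-form $\zeta=s(e)$ along $f_k$ satisfies $|\zeta(0)|\ge C^{-1}$, and $|\zeta|\le C$ on $\partial\Delta$.

After the finitely many zeros of $\zeta$ are divided out, its kernel is a holomorphic subbundle of $f_k^*TM$ of rank $q$, equal to $\ker d\pi$ near $0$. Let $U_1,\dots,U_q$ be a boundary-unitary frame of this subbundle. By (\ref{eq:eval}), $|U_i(0)|\le C$. Contracting $\zeta$ with $\Omega=W_1\wedge\dots\wedge W_m$ gives $u\,U_1\wedge\dots\wedge U_q$, where $u$ is holomorphic and $|u|=|\zeta|\le C$ on $\partial\Delta$. Consequently
$$
|\zeta(0)|\,|\Omega(0)|=|u(0)|\,|U_1\wedge\dots\wedge U_q|(0)\le C .
$$
By (\ref{eq:jensen}), $T_{\Ric}(f_k)=\log|\Omega(0)|^2$. This proves (\ref{eq:ric}).

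{\it Step 3.} By the Gauss equation and (\ref{eq:hyp}),
$$
(\log|f_k'|^2)_{z\bar z}\ge c|f_k'|^2-a\Ric(f_k')
$$
as distributions. Using (\ref{eq:jensen}), (\ref{eq:ric}) and $a\ge0$, we get
$$
\log|f_k'(0)|^2+cT_\omega(f_k)\le C+\log B(f_k).
$$
Let $k\to\infty$, add $c\log(1+A(f))$ to both sides, and use (\ref{eq:Ab}). This gives
$$
\log|v|^2+c\mu\le C+(2+c)\log(1+\mu')
$$
almost everywhere on $[-1,0]$. With $c'=c/(2+c)$ it reads $|v|^{2/(2+c)}\le C(1+\mu')e^{-c'\mu}$. Since $\mu$ is nonnegative and nondecreasing, the integral of $(1+\mu')e^{-c'\mu}$ over $[-1,0]$ is at most $1+1/c'$. So $|v|\le C$.
\end{proof}

To pass to discs in $Y$ we need a relative polarization. The next lemma is known (cf.\ \cite{CH}), and we include the short proof. Let $M'\to M$ be a K\"ahler modification on which $\pi$ becomes a holomorphic map $\pi'$.

\begin{lemma}\label{lem:pol}
There is a $\pi'$-ample line bundle on $M'$. If $Y$ is projective, so is $M$.
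\end{lemma}
\begin{proof}
The general fibre has no holomorphic forms of positive degree. Hence a holomorphic $2$-form on $M'$ is a pull-back over a Zariski open subset of $Y$. The form downstairs extends to $Y$, since up to a constant it is obtained by wedging with the $q$-th power of a K\"ahler form and pushing forward.

So a rational class $\xi$ close to a K\"ahler class has the form $\xi_1+\pi'^*(\eta+\bar\eta)$, with $\xi_1$ K\"ahler and $\eta\in H^{2,0}(Y)$. The number $d=\pi'_*(\xi^q)$ is positive and rational, and $\pi'_*(\xi^{q+1})=\pi'_*(\xi_1^{q+1})+(q+1)d(\eta+\bar\eta)$. Therefore
$$
\xi-\frac{\pi'^*\pi'_*(\xi^{q+1})}{(q+1)d}=\xi_1-\frac{\pi'^*\pi'_*(\xi_1^{q+1})}{(q+1)d}
$$
is a rational, relatively K\"ahler $(1,1)$-class. If $Y$ is projective, adding the pull-back of a large ample class makes it K\"ahler. Then $M$ is Moishezon and K\"ahler, hence projective.
\end{proof}

After modifying $Y$ and shrinking $Y^\circ$, we may thus assume that $M$ is bimeromorphic over $Y$, and isomorphic over $Y^\circ$, to a subvariety of $\PP(\mathcal E)$. Here $\mathcal E$ is a vector bundle on $Y$, of rank $r+1$ say. We fix this model $Y$ before choosing $\psi$.

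\begin{proposition}\label{prop:lift}
There is a nonempty open set $U\subset Y^\circ$ with the following property. If $\gamma$ is a disc in $Y$ with $\gamma(0)=y\in U$, then there are discs $f^k$ in $M$, centered in the fibre over $y$, with $d\pi((f^k)'(0))\to\gamma'(0)$.
\end{proposition}
\begin{proof}
A projective frame of $\mathcal E$ at a point of $Y^\circ$ identifies the fibre of $\pi$ with a submanifold of $\PP^r$. By Hironaka's flattening theorem, this defines a holomorphic map $\rho$ from a smooth modification $P$ of $\PP(\operatorname{Hom}(\mathbb{C}^{r+1},\mathcal E))$ onto a projective subvariety $Z$ of the Hilbert scheme of $\PP^r$. Choose a finite surjective morphism $\nu:Z\to\PP^d$. Let $P^\circ$ be the nonempty open set of frames over $Y^\circ$ at which the modification is an isomorphism and $\nu\rho$ is a submersion. Let $U$ be its image in $Y$.

We may assume that $\gamma$ is holomorphic near $\overline\Delta$. Trivializing $\gamma^*\mathcal E$, we lift $\gamma$ to a disc $\hat\gamma$ in $P$ with $\hat\gamma(0)\in P^\circ$. Choose a holomorphic family $\Gamma(z,w)$, defined for $z$ near $\overline\Delta$ and small $w\in\mathbb{C}^d$, such that $\Gamma(\cdot,0)=\hat\gamma$ and $\Psi=\nu\rho\Gamma$ has invertible $w$-derivative at $(0,0)$. Put $D(z)=\partial_w\Psi(z,0)$. Its determinant $\delta$, computed in local charts, has finitely many zeros in $\overline\Delta$.

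By Runge approximation with interpolation, there are polynomial curves $g_k$ in $\PP^d$ converging to $g=\Psi(\cdot,0)$ near $\overline\Delta$, such that $g_k(0)=g(0)$ and, in local charts, $g_k-g=\delta^2\epsilon_k$ with $\epsilon_k$ holomorphic. Then $\epsilon_k\to0$. We solve
$$
\Psi(z,w_k(z))=g_k(z).
$$
Locally, $\Psi(z,\delta u)=g+\delta Du+\delta^2Q(z,u)$, with $Q$ holomorphic and $Q=O(|u|^2)$. So $w_k=\delta u$ is a solution if
$$
u+\operatorname{adj}(D)\,Q(z,u)=\operatorname{adj}(D)\,\epsilon_k .
$$
The implicit function theorem solves this equation for large $k$. Small solutions $w_k$ are unique away from the zeros of $\delta$. Hence the local solutions patch together, with $w_k\to0$ and $w_k(0)=0$.

Let $\gamma_k$ be the projection of $\Gamma(z,w_k(z))$ to $Y$. Then $\gamma_k(0)=y$ and $\gamma_k\to\gamma$. Since $\nu$ is finite, the disc $\rho\Gamma(z,w_k(z))$ is constant or lies in an irreducible algebraic curve in $Z$. Its center parametrizes a rationally connected manifold, and hence so does the general point of that curve. By \cite{GHS}, {\it a projective family over a smooth algebraic curve with rationally connected general fibre has a section}. Apply this over the normalization of the curve and pull the section back to $\Delta$. Using the frames, we obtain a meromorphic, hence holomorphic, lift $f^k$ of $\gamma_k$ to $M$. In the constant case any point of the parametrized manifold gives a lift.
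\end{proof}

The last ingredient is proved in the Appendix. For nef $K_Y$ it is due to S.~Zhang \cite{Zhang}, following \cite{OAI}.

\begin{proposition}\label{prop:big}
Suppose that $\psi(y)>-\infty$ and that $|\gamma'(0)|\le C_0$ for all discs $\gamma$ in $Y$ with $\gamma(0)=y$. Then $K_Y$ is big.
\end{proposition}

Now choose $y\in U$ with $\psi(y)>-\infty$. By Propositions \ref{prop:schwarz} and \ref{prop:lift}, the hypothesis of Proposition \ref{prop:big} holds at $y$. So $Y$ is of general type. Being Moishezon and K\"ahler, it is projective. By Lemma \ref{lem:pol}, $M$ is projective. This proves Theorem \ref{thm:proj}.

\section{Non-projective manifolds with positive mixed curvature}

Here we prove Theorem \ref{thm:ex}. Both examples are elliptic fibrations. If $F$ is a smooth fibre with second fundamental form $\II$, then $c_1(M)\cdot F=0$, and the Gauss equation gives
\begin{equation}\label{eq:gauss}
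\int_F\C_{-1,\lambda}(X)\,\omega=\lambda\int_FH(X)\,\omega=\lambda\int_F|\II|^2\,\omega,
\end{equation}
where $X$ is a unit vector tangent to $F$. By the Kodaira--Spencer stability theorem, a K\"ahler metric with $\C_{-1,\lambda}>0$ persists under small deformations of the complex structure. So it suffices to find one on a manifold with arbitrarily small non-projective deformations.

\begin{proof}[Proof of (i)]
By \cite{Kaz} there is a compact arithmetic ball quotient $N^{m-1}$ with a nonzero holomorphic $1$-form. The commensurator is dense in the automorphism group of the ball, so the translates of this form span every cotangent space. After passing to a finite cover, $\Omega^1_N$ is globally generated. The real parts $\eta_1,\eta_2$ of two general sections are then nonzero harmonic forms without a common zero. Each has a zero, because the Euler number of $N$ is nonzero. Normalize $N$ so that $H=-2$ and $\Ric=-m$.

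Let $\Delta_N$ be the complex Laplacian. Conjugation by $\exp(\sqrt{-1}\epsilon\int\eta_j)$ turns it into
$$
\Delta_N+2\sqrt{-1}\epsilon\langle\eta_j,d\,\cdot\,\rangle-\epsilon^2|\eta_j|^2 .
$$
For small $\epsilon$ this operator has exactly one eigenvalue $-\mu_j(\epsilon)$ near $0$. Its eigenfunction of mean one is $f_j=1+\epsilon^2h_j+O(\epsilon^3)$ in $C^\infty$, where $\Delta_Nh_j=|\eta_j|^2-\operatorname{mean}|\eta_j|^2\not\equiv0$. Integrating the eigenvalue equation gives
$$
\mu_j(\epsilon)=\epsilon^2\operatorname{mean}|\eta_j|^2-\epsilon^4\operatorname{mean}|dh_j|^2+O(\epsilon^5).
$$
In particular $\mu_j(2\epsilon)\ne4\mu_j(\epsilon)$ for small $\epsilon>0$.

Choose $\mathbb{R}$-independent $\xi_1,\xi_2\in\mathbb{C}$ with $(\lambda-1)|\xi_j|^2=\mu_j(\epsilon)$. On $\mathbb{C}\times\widetilde N$ put
$$
e_j=\exp\sqrt{-1}\Big(\xi_jz+\bar\xi_j\bar z+\epsilon\int\eta_j\Big).
$$
Let $M$ be the quotient by the group of those pairs of a translation and a deck transformation which preserve $e_1$ and $e_2$. It is a flat principal bundle over $N$ whose fibre is an elliptic curve $\mathbb{C}/\Lambda$. It carries a locally product metric $\omega_0$.

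The operator $\mathcal P=\Delta_N-(\lambda-1)\partial_z\partial_{\bar z}$ preserves each Fourier mode $e_1^{k_1}e_2^{k_2}C^\infty(N)$, and it annihilates $\varphi=2\Re(e_1f_1+e_2f_2)$. It is invertible on the modes $\pm(2,0)$ and $\pm(0,2)$, because $\mu_j(2\epsilon)\ne4\mu_j(\epsilon)$. We choose the angle between $\xi_1$ and $\xi_2$ generically, so that it is also invertible on the modes $(\pm1,\pm1)$.

Let $\omega_t=\omega_0+\ddb(t\varphi+t^2\varphi')$, with $\varphi'$ to be chosen. For $X=\partial_z+V$ with $V\in TN$, expand
$$
\C_{-1,\lambda}(X)/|X|^4=Q_0+tQ_1+t^2Q_2+O(t^3).
$$
At $t=0$ the mixed curvature is positive except in the vertical direction, and
$$
Q_0=\frac{m|V|^2+(m-2\lambda)|V|^4}{(1+|V|^2)^2}.
$$
The curvature of $\omega_0$ comes from $N$ only, so
$$
Q_1=(\varphi_{z\bar z}+\Delta_N\varphi)_{X\bar X}-\lambda\varphi_{X\bar XX\bar X}+O(|V|^2).
$$
At $V=0$ this is $(\mathcal P\varphi)_{z\bar z}=0$. The part linear in $V$ is $-2\lambda\Re\,\varphi_{z\bar zz\bar V}$. It is $O(\epsilon^4|V|)$, because $\xi_j=O(\epsilon)$ and the differential of $e_jf_j$ along $N$ is $e_j(\sqrt{-1}\epsilon\eta_j+O(\epsilon^2))$.

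At $V=0$, $Q_2$ is the sum of $(\mathcal P\varphi')_{z\bar z}$ and a quadratic expression in $\varphi$. The latter involves only the zero mode and the modes on which $\mathcal P$ was made invertible. So we can choose a real $\varphi'$ such that $Q_2|_{V=0}$ is constant on each fibre. In a unitary frame of $N$ the components of $\II(\partial_z,\partial_z)$ are $t\varphi_{zz\bar k}+O(t^2)$. Hence (\ref{eq:gauss}) gives
$$
Q_2|_{V=0}=\lambda\operatorname{mean}_F\sum_k|\varphi_{zz\bar k}|^2\ge c\,\epsilon^6,
$$
where we used $|\eta_1|^2+|\eta_2|^2>0$. Altogether, for $|V|\le1$ and small $t>0$,
$$
\C_{-1,\lambda}(X)/|X|^4\ge c|V|^2-C\epsilon^4t|V|+c\,\epsilon^6t^2-C_\epsilon\, t\,(|V|^2+t^2),
$$
with $c,C>0$ independent of $\epsilon$. Fix $\epsilon$ so small that the first three terms form a positive definite quadratic form in $(|V|,t)$. The remaining directions form a compact set on which $\omega_0$ already has positive mixed curvature. So $\omega_t$ has $\C_{-1,\lambda}>0$ for small $t>0$.

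Finally, deform the class of the principal bundle in $H^1(N,\mathcal O)/H^1(N,\Lambda)$. If the total space is projective, the trace of a multisection shows that the class is torsion. This happens for only countably many parameters in $H^1(N,\mathcal O)\ne0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\varpi:S\to\PP^1$ be the elliptic modular surface of level five \cite{Sh}. Its singular fibres are cycles of five smooth rational curves, its Kodaira--Spencer class is nonzero at every smooth fibre, and $K_S=\varpi^*\mathcal O(3)$. Since $h^{2,0}(S)>0$, it has arbitrarily small non-projective deformations (\cite{Kod}, Section 11). By Yau's theorem there is a K\"ahler metric $\omega_0$ with $\Ric=-\varpi^*\theta$, where $\theta$ is a K\"ahler form on $\PP^1$.

Every component $D$ of a fibre satisfies $\int_DH\,\omega_0>0$. For rational $D$ this follows from the Gauss--Bonnet theorem. For a smooth fibre it follows from (\ref{eq:gauss}), since $\II\equiv0$ would split the normal sequence.

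We claim that there is a smooth function $u$ with
\begin{equation}\label{eq:u}
(\ddb u)(X)<H(X)\quad\text{for all unit vectors } X\in\ker d\varpi .
\end{equation}
This condition is open, and it is preserved by partitions of unity on $\PP^1$. So it suffices to achieve it along a single fibre. On each component $D$ solve $\ddb u_D=H\omega_0-\vartheta_D$, where $\vartheta_D$ is a positive form of mass $\int_DH\omega_0$. This settles the smooth fibres.

If $D$ is rational, let $w$ be a coordinate with its zero and pole at the two nodes. Since $\log|w|$ is unbounded in both directions, we can choose $\vartheta_D$ with $\int_D\log|w|\,(H\omega_0-\vartheta_D)=0$ and with arbitrarily large density at the nodes. Then $u_D$ takes the same value at both nodes, and we normalize it to be $0$. Near a node $z_1z_2=0$ put $u=u_D(z_1)+u_{D'}(z_2)$. Its complex Hessian at the node is as negative as we wish. Any smooth extension along the rest of the fibre satisfies (\ref{eq:u}) there. This proves the claim.

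By Yau's theorem and the implicit function theorem, there are K\"ahler metrics $\omega_\lambda$, smooth in $\lambda$, with $\Ric=-\varpi^*\theta+\lambda\ddb u$. For $\omega_0$-unit vectors $X$ their mixed curvature is
$$
\C_{-1,\lambda}(X)=|X|^2_{\omega_\lambda}(\varpi^*\theta)(X)+\lambda\big(H_{\omega_0}(X)-(\ddb u)(X)\big)+O(\lambda^2).
$$
The first term is nonnegative and vanishes only on $\ker d\varpi$. By (\ref{eq:u}) and compactness, the sum is positive for small $\lambda>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:hol}}

We begin with a pointwise reduction.

\begin{lemma}\label{lem:reduce}
If $(\alpha,\beta)$ satisfies (b) and $\C_{\alpha,\beta}\ge0$, then $\C_{\alpha',\beta'}\ge0$ for some $(\alpha',\beta')\ne(0,0)$ with $\alpha'\ge0$ and $\alpha'+\beta'\ge0$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha+\beta<0$. Then (b) allows us to assume that $\alpha=1$ and $-\beta=\lambda=\frac m2+\delta$ with $0\le\delta<\frac12$. Let $X$ be a unit vector. Put $\Ric^\perp=\Ric(X)-H(X)$ and $S^\perp=\sum\Rm_{k\bar kl\bar l}$, summed over a unitary frame of $X^\perp$. The average of $\C_{1,-\lambda}(\sqrt{1-t}\,X+\sqrt t\,V)$ over unit vectors $V\perp X$ is
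$$
(1-t)\Ric(X)+\frac{t(\Ric^\perp+S^\perp)}{m-1}
-\lambda\Big((1-t)^2H(X)+\frac{4t(1-t)\Ric^\perp}{m-1}+\frac{2t^2S^\perp}{m(m-1)}\Big).
$$
For $t=m/(2\lambda)$ the terms with $S^\perp$ cancel. Multiplying by $2\lambda(m-1)$, we obtain
$$
\big(m-2(m+1)\delta\big)\Ric^\perp+2(m-1)\delta(1-\delta)H(X)\ge0 .
$$
This says that $\C_{\alpha',\beta'}\ge0$ for a pair with $\alpha'+\beta'\ge0$ and
$$
(m+1)\alpha'+2\beta'=(m-1)(1-2\delta)(m+2\delta)>0 .
$$

It remains to treat pairs with $\alpha<0$ and $(m+1)\alpha+2\beta>0$. Let $X$ minimize $H$ on the unit sphere at a point. The second variation gives $2\Rm(X,\overline X,V,\overline V)\ge H(X)$ for unit $V\perp X$. Hence $\Ric(X)\ge\frac{m+1}2H(X)$, and
$$
0\le\C_{\alpha,\beta}(X)\le\big(\tfrac{m+1}2\alpha+\beta\big)H(X).
$$
So $H\ge0$, and we take $(\alpha',\beta')=(0,1)$.
\end{proof}

Assume (b), and let $M$ have irreducible restricted holonomy, $\Ric\not\equiv0$ and $\C_{\alpha,\beta}\ge0$. We must show that $n=\dim Y=0$. By the lemma we may assume that $\alpha\ge0$ and $\alpha+\beta\ge0$. If $\alpha=0$, then $H\ge0$. In this case {\it the universal cover splits off a flat factor $\mathbb{C}^n$} (\cite{Mat}, Theorem 1.1 and Remark 1.2), so $n=0$.

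For $\alpha>0$ we give a short argument with the function used in \cite{ZZ}. Suppose that $n\ge1$. The function $u=\log|s|^2+\chi$ attains its maximum in the connected open set $\{s\ne0\}$. On this set the kernel of $s$ is a holomorphic subbundle $\mathcal F\subset TM$. Let $\II$ be its second fundamental form, and let $\{e_i\}$ be a unitary frame such that $e_1,\dots,e_n$ span $\mathcal F^\perp$. The curvature formula for $\det(TM/\mathcal F)$ gives
\begin{equation}\label{eq:boch}
(\ddb u)(V)\ge\sum_{i\le n}\Rm(V,\overline V,e_i,\overline{e_i})+|\II_V|^2 .
\end{equation}
Put $\alpha_n=\alpha+\frac{2\beta}{n+1}\ge0$. Averaging $\C_{\alpha,\beta}$ over the unit sphere of $\mathcal F^\perp$ gives
\begin{equation}\label{eq:av}
\alpha\sum_{i\le n<l}\Rm_{i\bar il\bar l}+\alpha_n\sum_{i,j\le n}\Rm_{i\bar ij\bar j}\ge0 .
\end{equation}
Therefore
$$
\alpha\sum_{l>n}u_{l\bar l}+\alpha_n\sum_{j\le n}u_{j\bar j}\ge\alpha\sum_{l>n}|\II_{e_l}|^2+\alpha_n\sum_{j\le n}|\II_{e_j}|^2 .
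$$
If $\alpha_n>0$, the strong maximum principle shows that $u$ is constant and $\II=0$.

If $\alpha_n=0$, then $n=1$. Let $w$ be the pull-back of a local coordinate on $Y^\circ$. The same computation shows that $\log|dw|^2$ is subharmonic on the compact fibres. So it is constant on them, and $\II_V=0$ for $V\in\mathcal F$. For such $V$ we also get $(\nabla_{e_1}dw)(V)=(\nabla_Vdw)(e_1)=0$. Hence $\II=0$ in this case too.

Thus the orthogonal projection onto $\mathcal F$ is parallel. Being holomorphic and bounded, it extends to a parallel tensor on $M$. Irreducibility forces $n=m$. Then $\alpha_n>0$ and $u$ is constant, so (\ref{eq:boch}) gives $\Ric\le0$. By (\ref{eq:av}) the scalar curvature is nonnegative. So $\Ric\equiv0$, a contradiction. Since holonomy $\mathsf{U}(m)$ implies $\Ric\not\equiv0$, we have proved that (b) implies (a).

Now suppose that (b) fails. If $(m+1)\alpha+2\beta\le0$, a compact ball quotient violates (a). Otherwise $\alpha+\beta<0<m\alpha+2\beta$, and we may assume that $(\alpha,\beta)=(1,-\lambda)$ with $1<\lambda<\frac m2$. Take $M=\Sigma\times\PP^{m-1}$, where $\Sigma$ is a compact curve with $H=-1$ and $\PP^{m-1}$ has $H=2$. If the two components of $X$ have squared norms $x$ and $y$, then
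$$
\C_{1,-\lambda}(X)=(\lambda-1)x^2+(m-1)xy+(m-2\lambda)y^2>0 .
$$
Add $t|z|^4$ times a cut-off function to the K\"ahler potential near a point. At that point the curvature operator on $\wedge^{1,1}$ changes by a multiple of that of $\PP^m$, which is invertible. For small $t\ne0$ the new curvature operator is therefore invertible, so the restricted holonomy is $\mathsf{U}(m)$. The mixed curvature is still positive, and $M$ is not rationally connected. This completes the proof.

\begin{remark}
The last example also has $2$-positive Ricci curvature and positive second scalar curvature. So rational connectedness also fails in parts (i) and (iii) of Theorem 1.3 of \cite{Ni}.
\end{remark}

\section{Appendix}

We prove Proposition \ref{prop:big} by the method of \cite{OAI, Zhang}. As $K_Y$ need not be nef, we use Hermitian comparison metrics, and we prevent bubbling by means of the functional $E$. Write $\omega=\omega_Y$ and $\kappa=-\Ric(\omega)$.

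\begin{lemma}\label{lem:lower}
Let $\varphi$ be a smooth function and $h$ a Hermitian metric on $Y$ with $h\ge\Theta:=\kappa+\ddb\varphi$ and $h^n=e^\varphi\omega^n$. Then $\varphi(y)\ge-C_0^2$.
\end{lemma}
\begin{proof}
The constants $C$ may depend on $h$ and $\varphi$. Put $S=1+A+E$. For $0<\epsilon<1$ we minimize
$$
I(f)=T_\Theta(f)-|f'(0)|^2+\epsilon\log S(f)
$$
over the discs with $f(0)=y$ and $S(f)<\infty$. By (\ref{eq:jensen}), $T_\Theta\ge\psi(y)-\operatorname{osc}\varphi$. So $A$ and $E$ are bounded along a minimizing sequence. Concentration of area at a point of $\Delta$ would force $E\to\infty$. Hence a subsequence converges on all compact subsets. Along it $T_\Theta$ converges, since the areas are bounded and the weight vanishes on $\partial\Delta$. By Fatou's lemma the limit $f$ is a minimizer.

Comparison with the constant disc gives $T_\Theta(f)\le C_0^2$. Comparison with $f_\tau$ gives
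$$
\epsilon\,\frac{A(f)-A(f_\tau)}{S(f)}\le|\tau|\big(CA(f)+C_0^2\big),
$$
so $\epsilon\,b(f)\le CS(f)^2$. Apply Lemma \ref{lem:min} with $\Phi(f)=f(0)$, the metric $h$, and $V=zW_j$. Since $\Theta\le h$, Lemmas \ref{lem:levi} and \ref{lem:frame} give
$$
-o(1)\le\Lv I(V)\le1-|W_j(0)|^2+C\epsilon\,\frac{1+A(f_k)+B(f_k)^{1/2}}{S(f_k)} .
$$
Hence $|W_j(0)|^2\le1+C\sqrt\epsilon+o(1)$, with norms taken for $\omega$. The section $\Omega=W_1\wedge\dots\wedge W_n$ has $|\Omega|^2=e^{-\varphi}$ on $\partial\Delta$. By (\ref{eq:jensen}),
$$
-\varphi(y)-T_\Theta(f_k)=\log|\Omega(0)|^2\le C\sqrt\epsilon+o(1).
$$
Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

The Lelong numbers of $\psi$ vanish almost everywhere. So Demailly's regularization theorem \cite{Dem} gives smooth functions $\psi_k$ and $b_k$ with $\kappa+b_k\omega+\ddb\psi_k>0$, where the $b_k$ are uniformly bounded and tend to $0$ almost everywhere. By Cherrier's theorem \cite{Ch}, {\it for any Hermitian metric $h_0$ on a compact complex manifold and any smooth $F$, the equation $(h_0+\ddb u)^n=e^{u+F}h_0^n$ has a smooth solution with $h_0+\ddb u>0$}. Thus there are smooth $\varphi_k$ with
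$$
h_k=\kappa+b_k\omega+\ddb\varphi_k>0,\qquad h_k^n=e^{\varphi_k}\omega^n .
$$
We may take $b_k\ge0$, so Lemma \ref{lem:lower} gives $\varphi_k(y)\ge-C_0^2$. The maximum principle gives $\varphi_k\le C$, and $\ddb\varphi_k\ge-C\omega$. Hence a subsequence converges in $L^1$ and almost everywhere to a function $\varphi$ with $\mathcal T=\kappa+\ddb\varphi\ge0$.

In local coordinates, let $\mathsf P$ be a constant positive Hermitian matrix of determinant one. Then $\frac1n\tr(\mathsf Ph_k)\ge(e^{\varphi_k}\det\omega)^{1/n}$. This inequality passes to the limit, and then to the absolutely continuous part $\mathcal T_{ac}$. Taking the infimum over a countable dense set of such $\mathsf P$, we get $\mathcal T_{ac}^n\ge e^\varphi\omega^n$. By Boucksom's theorem \cite{Bou}, {\it a line bundle on a compact K\"ahler manifold is big if its first Chern class contains a closed positive current $\mathcal T$ with $\int\mathcal T_{ac}^n>0$}. So $K_Y$ is big.

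\end{document}
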